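\documentclass[pre,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\tr}{^{\top}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{Viscoelastic model for the dynamic structure factors of liquid mixtures
with exact hydrodynamic and free-particle limits.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed expression for the partial dynamic structure factors of a
classical liquid with any number of components. It is built from the frequency
moments, the self-correlation functions, and the thermodynamic and transport
coefficients, with no adjustable parameter. We prove that it is positive and
obeys the sum rules up to any chosen order. At small wave number it tends to the
full hydrodynamic spectrum, heat conduction and thermal diffusion included, and
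at large wave number it tends to the Maxwellian spectrum. Both limits hold in the
integral norm, and hence uniformly in time. The model also transforms exactly
when identical particles are given different labels. The construction needs one
matrix inequality between the moments and the thermodynamic data, and we show
that, apart from the borderline case, no model can do without it. At the lowest
order the only structural input is the pair structure.
\end{abstract}

\maketitle

\section{Introduction.}

An inelastic neutron or X-ray spectrum of a liquid mixture is a weighted sum of
partial dynamic structure factors (DSFs). With neutrons it also contains the self
spectrum of each species. These terms can rarely be measured one at a time, so
they are separated with the help of a model, and that model should respect what
is known exactly. The matrix of partial DSFs is positive, and it obeys frequency
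sum rules. It is given by linearized hydrodynamics at small wave number $k$ and
by free motion at large $k$. It also changes in a known way when some particles
of one species are renamed.

For pure liquids there are several ways of using this information. Lovesey's
viscoelastic model \cite{Lovesey} obeys the sum rules up to the fourth with three
modes. Generalized hydrodynamics adds a thermal relaxation channel and
interpolates the relaxation times between small and large $k$ \cite{GH,BoonYip}.
Another family of approximations obtains the collective motion from the self
motion \cite{Vineyard,Kerr,Ortoleva}. The kinetic model of Jhon and Forster
\cite{Jhon} was designed to join the short-time, hydrodynamic and free-particle
regimes of a one-component liquid.

For mixtures the requirements have been met only in part. Anento, Gonz\'alez,
Gonz\'alez, Chushak and Baumketner \cite{Anento} extended Lovesey's model to two
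components so that it transforms correctly under relabeling. Their model omits
energy fluctuations and fixes only one point of the free-particle line shape. As
we show below, its sound damping is also linear rather than quadratic in $k$.
The generalized collective modes approach \cite{Bryk,Cazzato} and related fitting
schemes \cite{Wax} include the energy and can satisfy many sum rules. They take
$k$-dependent correlation times or mode parameters from simulation, and their
finite number of modes rules out the free-particle limit. Kinetic theories of
binary fluids \cite{Kinetic} contain free motion, but their transport
coefficients are those of the collision operator used. The recent multispecies
model of Chuna and Murillo \cite{Chuna} conserves particle number and momentum
and obeys the $f$-sum rule, but it is isothermal. The method of moments
\cite{Moments} guarantees positivity and sum rules, and leaves the two limits to
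an undetermined function.

In this paper we construct a model that meets all the requirements together, for
any number of components, any finite number of sum rules, and arbitrary positive
transport coefficients. We also find the condition under which this is possible.
We know of no earlier result of either kind. Several ingredients are borrowed:
the continued fraction \cite{Mori,Dyukarev}, the thermal channel and the idea of
interpolating \cite{GH}, the use of the self motion as a closure
\cite{Kerr,Ortoleva}, and the use of matrix square roots to respect relabeling
\cite{Anento}. The new step is a matrix closure in which the hydrodynamic
coefficients can be set freely without disturbing the moments, the positivity or
the self motion. The work is analytical, and no comparison with simulation or
experiment is made.

\section{Formalism.}

\subsection{One-component system.}
\label{one}

Let $\tilde F(k,z)$ be the Laplace transform of the intermediate scattering
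function $F(k,t)$, so that $S(k,\omega)=\pi^{-1}\re\tilde F(k,-i\omega+0)$. With
$S=S(k)$ the static structure factor and $v^2=k_BT/m$, the second-order memory
function $\tilde N$ is defined by
\begin{equation}
\label{F1}
\tilde F=\cfrac{S}{z+\cfrac{k^2v^2/S}{z+\tilde N}}\;.
\end{equation}
We first recall how sum rules are imposed on $\tilde N$. The statements are made
for $n\times n$ matrices, so that they apply to mixtures as well.

A function $\tilde Y(z)$, analytic for $\re z>0$, is called \emph{passive} if its
values are symmetric matrices, real for real $z$, with positive semidefinite real
part. We say that it has the moments $Y=(Y_0,\dots,Y_q)$ if
\begin{equation}
\label{expansion}
\tilde Y(z)=\sum_{l=0}^{q}(-1)^lY_l\,z^{-2l-1}+o(z^{-2q-1}),\qquad z\to+\infty .
\end{equation}
By the Hamburger-Nevanlinna theorem \cite{Akhiezer}, applied to quadratic forms,
a function is passive with these moments if and only if it equals
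$\int\sigma(d\omega)/(z-i\omega)$, where $\sigma$ is an even, real, positive
semidefinite matrix measure with $\int\omega^{2l}\sigma(d\omega)=Y_l$.

Let $\HH[Y]$ be the block Hankel matrix whose $(a,a')$ block, for
$0\le a,a'\le q$, is $Y_{(a+a')/2}$ if $a+a'$ is even and zero otherwise. If
$\HH[Y]>0$, there are positive definite matrices $A_0=Y_0^{-1},A_1,\dots,A_q$,
rational functions of the $Y_l$, such that
\begin{equation}
\label{ladder}
\CC[Y;K]=\Bigl[zA_0+\bigl[zA_1+\cdots+[zA_q+K(z)]^{-1}\cdots\bigr]^{-1}\Bigr]^{-1}
\end{equation}
is passive and has the moments $Y$ for every passive \emph{terminator} $K$ that
is $o(z)$ as $z\to+\infty$. Every scalar passive function with these moments has
this form. Putting $\epsilon=(-1)^q$, we also have, for a real symmetric
invertible matrix $C$,
\begin{equation}
\label{congr}
C\,\CC[Y;K]\,C=\CC[\,CYC;\;C^{-\epsilon}KC^{-\epsilon}\,].
\end{equation}
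These are standard properties of the Stieltjes continued fraction
\cite{Dyukarev}, and a proof is included in the Appendix. Lovesey's model is the
case $q=0$ with $K=(2/\sqrt\pi)N_0^{-1/2}$.

Free motion is described by the functions
\begin{equation}
\label{mills}
R_0(\zeta)=\int_0^\infty e^{-\zeta t-t^2/2}\,dt,\qquad
R_0=\frac{1}{\zeta+R_1},\qquad R_l=\frac{l}{\zeta+R_{l+1}}\quad(l\ge1).
\end{equation}
Each $R_l$ is continuous and has a strictly positive real part in the closed
half-plane $\re\zeta\ge0$ (see the Appendix).

Now fix $q\ge0$. The self function $F^s(k,t)$ obeys Eq.~(\ref{F1}) with $S=1$.
Its frequency moments $\mu^s_0,\dots,\mu^s_{q+2}$, of orders $0,\dots,2q+4$,
determine the moments $N^s_0,\dots,N^s_q$ of its memory function. In particular
$N^s_0=\Omega^2+2k^2v^2$, where $\Omega$ is the Einstein frequency. We assume
that $\HH[\mu^s]>0$ for $k>0$, that $N^s(k)$ has a limit with $\HH[N^s(0)]>0$ as
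$k\to0$, and that $k^{-2l}\mu^s_l\to(2l-1)!!\,v^{2l}$ as $k\to\infty$. Any
positive self spectrum with these moments can then be written as
\begin{equation}
\tilde N^s=\CC[N^s;K^s].
\end{equation}
We call it \emph{admissible} if it has the diffusive and free-particle limits in
the following form:
\begin{align}
\tilde N^s(k,z)&\to1/\tau,\quad \tau=D/v^2,
&&\text{as }(k,z)\to(0,0),\ \re z>0,\label{S1}\\
kv\,\tilde F^s(k,kv\zeta)&\to R_0(\zeta)
&&\text{as }k\to\infty,\text{ uniformly on bounded subsets of }\re\zeta>0 .
\label{S2}
\end{align}
Here $D>0$ is the self-diffusion coefficient. Since each level of
(\ref{ladder}) becomes a plain inversion when $z\to0$, Eq.~(\ref{S1}) is
equivalent to $K^s\to\tau^{\epsilon}$.

The true self function may be used as input whenever it obeys (\ref{S1}) and
(\ref{S2}). If it is not known, the Appendix shows that an admissible choice is
\begin{equation}
\label{Kself}
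K^s(k,z)=A^s_q(k)\left[\nu+kv\,R_{q+3}\!\left(\frac{z+\nu}{kv}\right)\right],
\qquad \nu=\frac{\tau^\epsilon}{A^s_q(0)} .
\end{equation}
For $q=0$ and $k=0$ this is the exponential memory of Berne, Boon and Rice
\cite{Berne}.

\subsection{Mixtures: Ashcroft-Langreth partials.}
\label{mix}

Consider $n$ species with concentrations $x_i$, masses $m_i$, mean mass $\bar m$
and total number density $\rho$. From now on $S$, $F$ and $S(k,\omega)$ are the
$n\times n$ matrices of Ashcroft-Langreth partials. Self quantities such as
$F^s$, $N_l^s$, $K^s$ and $\tau$ are collected in diagonal matrices. We put
\begin{equation}
V={\rm diag}(v_i),\qquad p_i=(x_im_i/\bar m)^{1/2},\qquad
\Pi=I-pp\tr,\qquad \Delta=\Pi+k\,pp\tr .
\end{equation}
The unit vector $p$ selects the total momentum among the normalized partial
currents, and $\Pi$ selects the diffusion currents. The matrix $\Delta$, with $k$
measured in any fixed unit, serves only to express limits. The symmetric form of
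Eq.~(\ref{F1}) is
\begin{equation}
\label{Fmat}
\tilde F=S\,\bigl[zS+k^2V(z+\tilde N)^{-1}V\bigr]^{-1}S .
\end{equation}
The moments $\mu_l=\int\omega^{2l}S(k,\omega)\,d\omega$ with $l\le q+2$, among
them $\mu_0=S$ and $\mu_1=k^2V^2$, determine the moments $N_0,\dots,N_q$ of
$\tilde N$. We make three assumptions on these static data.

\begin{itemize}
\item[(A1)] For $k>0$, $\HH[\mu]>0$. That is, the densities and their first $q+2$
time derivatives are linearly independent. It follows that $\HH[N]>0$ (see the
Appendix).
\item[(A2)] As $k\to0$, $S(k)=S_0+o(k)$ with $S_0>0$, and the limits
$\hat N_l=\lim\Delta^{-1}N_l\Delta^{-1}$ exist. The factors $\Delta$ express
conservation of momentum.
\item[(A3)] As $k\to\infty$, the distinct parts of the moments are negligible:
$\delta(k)=\max_{l\le q+2}k^{-2l}\|\mu_l-\mu^s_l\|\to0$.
\end{itemize}

For $q=0$ everything follows from the pair potentials $\phi_{ij}$ and the pair
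distribution functions $g_{ij}$. Let
$\chi_{ij}(k)=\rho\int d\vec r\,g_{ij}\cos(kr_1)\,\partial^2\phi_{ij}/\partial r_1^2$
and $\Omega_i^2=\sum_jx_j\chi_{ij}(0)/m_i$. The fourth sum rule \cite{Anento}
gives
\begin{equation}
\label{N0}
N_0=W-k^2VS^{-1}V,\qquad
W_{ij}=\delta_{ij}(\Omega_i^2+3k^2v_i^2)
-\Bigl(\frac{x_ix_j}{m_im_j}\Bigr)^{1/2}\chi_{ij}(k).
\end{equation}
For short-ranged forces $W=W_0+O(k^2)$, with $W_0p=0$. Hence
\begin{equation}
\label{N0hat}
\hat N_0=W_0+(c_\infty^2-c_T^2)\,pp\tr,\qquad
c_\infty^2=\lim_{k\to0}k^{-2}p\tr Wp,\qquad c_T^2=p\tr VS_0^{-1}Vp ,
\end{equation}
where $c_\infty$ and $c_T$ are the infinite-frequency and isothermal sound
speeds. Assumption (A3) is in this case the Riemann-Lebesgue lemma.

Next we write down the hydrodynamic equations that the model has to reproduce
\cite{BoonYip,Hydro}. Let $y$ be the vector of densities multiplied by
$S_0^{-1/2}$. Let $u$ and $\theta$ be the fluctuations of longitudinal velocity
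and temperature, normalized to unit variance. With $X_0=VS_0^{-1/2}$,
\begin{equation}
\label{hydro}
\begin{gathered}
\dot y=-ikX_0\tr(pu+j_\perp),\qquad
\dot\theta=-ik(\alpha u+j_\theta),\qquad
\dot u=-ik(p\tr X_0y+\alpha\theta)-k^2bu,\\
\begin{pmatrix}j_\perp\\ j_\theta\end{pmatrix}
=-ik\begin{pmatrix}L&\ell\\ \ell\tr&\lambda\end{pmatrix}
\begin{pmatrix}\Pi X_0y\\ \theta\end{pmatrix}.
\end{gathered}
\end{equation}
Here $b>0$ is the kinematic longitudinal viscosity, and
$\alpha=(\partial P/\partial T)_{\rho_i}(T/\rho^2\bar mc_v)^{1/2}$, with $c_v$
the heat capacity per particle. The adiabatic sound speed and the ratio of
specific heats are given by $c_s^2=c_T^2+\alpha^2=\gamma c_T^2$. The Onsager
matrix in the second line is the Green-Kubo integral of the fluxes
$(j_\perp,j_\theta)$. It describes interdiffusion ($L$), the Soret and Dufour
effects ($\ell$), and heat conduction ($\lambda$). It satisfies $Lp=0$ and
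$p\tr\ell=0$, and we take it to be positive definite otherwise. We denote by
$S^h(k,\omega)$ the DSF matrix of Eqs.~(\ref{hydro}). With $L^+$ the inverse of
$L$ on the range of $\Pi$, we define
\begin{equation}
\label{gdef}
g=\alpha p+L^+\ell,\qquad \lambda_0=\lambda-\ell\tr L^+\ell>0 .
\end{equation}
The product $\rho c_v\lambda_0$ is the thermal conductivity in the absence of
diffusion currents.

The static and hydrodynamic data are linked by one \emph{compatibility
condition},
\begin{equation}
\label{compat}
\HH\bigl[\hat N_0-\alpha^2pp\tr,\ \hat N_1,\dots,\hat N_q\bigr]>0 .
\end{equation}
For $q=0$ it says that $c_\infty>c_s$ and that the optic frequencies do not
vanish, i.e., $W_0>0$ on the range of $\Pi$.

The model is now built in three steps. The first is a weight that measures how
far the collective memory is from the self memory:
\begin{equation}
\label{sdef}
s(k)=\left(\frac{1-d}{1+d}\right)^2,\qquad d=\frac{\det N_0}{\det N_0^s}.
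\end{equation}
We have $0\le s<1$. By (A2), $d=O(k^2)$ and $s=1-O(k^2)$ at small $k$. By (A3),
$s=O(\delta^2)$ at large $k$.

The second step is a heat mode with a Gaussian memory. With
$\bar\Omega(k)^2=\sum_ix_i(\Omega_i^2+2k^2v_i^2)$, let
\begin{equation}
\label{Theta}
\Theta(k,z)=\frac{1}{z+k^2\kappa(k,z)},\qquad
\kappa(k,z)=\lambda_0\,\frac{\bar\Omega(0)}{\bar\Omega(k)}\,
\frac{R_0\bigl(z/\bar\Omega(k)\bigr)}{R_0(0)} .
\end{equation}
This function is passive and has moments $\Theta_l$ of all orders. We have
$\Theta_0=1$. For $l\ge1$, $\Theta_l$ is a homogeneous polynomial of degree $l$
in $k^2\lambda_0\bar\Omega(0)$ and $\bar\Omega(k)^2$, divisible by the first of
these. It is therefore $O(k^2)$ at small $k$ and $O(k^{2l})$ at large $k$.

The heat mode will use up a part $fG_l$ of each moment $N_l$, where
$G_l=k^2\Theta_l\,gg\tr$, and the remainder must still be a positive moment
sequence. Let $\vartheta(k)$ be the largest eigenvalue of $\HH[N]^{-1}\HH[G]$. As
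$k\to0$, $\Delta^{-1}G_l\Delta^{-1}\to\delta_{l0}\,\alpha^2pp\tr$. Hence
(\ref{compat}) implies that $\vartheta$ tends to a limit $\vartheta_0<1$. We set
\begin{equation}
\label{fdef}
f(k)=\frac{s(k)}{\max\{1,\;2\vartheta(k)/(1+\vartheta_0)\}} .
\end{equation}
Then $f=s$ for small $k$, and for every $k>0$
\begin{equation}
\label{remainder}
\HH[N-fG]\ \ge\ (1-f\vartheta)\,\HH[N]\ \ge\ \tfrac12(1-\vartheta_0)\,\HH[N]\ >\ 0 .
\end{equation}

The third step is the terminator. We take that of the self motion and rescale it
with a positive definite mobility matrix $B$:
\begin{equation}
\label{Kdef}
B=(1-s)\,\tau+s\Bigl(L+\frac{pp\tr}{bk^2}\Bigr),\qquad
K=B^{\epsilon/2}\,\tau^{-\epsilon}K^s\,B^{\epsilon/2}.
\end{equation}
The model is Eq.~(\ref{Fmat}) with
\begin{equation}
\label{model}
\boxed{\ \tilde N(k,z)=f\,k^2\,\Theta(k,z)\,gg\tr+\CC[\,N-fG;\,K\,]\ }
\end{equation}
With the choice (\ref{Kself}), it involves only $n\times n$ matrix functions, the
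eigenvalue $\vartheta$, and the error function contained in $R_0$.

\subsection{Binary system: Bhatia-Thornton partials.}

We write out the case $n=2$, $q=0$. Let $e=(p_2,-p_1)\tr$. Then $L=L_0\,ee\tr$
and $\ell=\ell_0e$, so that $g=\alpha p+(\ell_0/L_0)e$. The number $L_0$ is
related to the interdiffusion coefficient by
$D_{12}=L_0\bar mk_BT\,x_1x_2/[m_1m_2S_{cc}(0)]$. Equation (\ref{model}) becomes
\begin{equation}
\label{binary}
\tilde N=\frac{fk^2\,gg\tr}{z+k^2\kappa}
+\Bigl[z\,(N_0-fk^2gg\tr)^{-1}+B^{1/2}\tau^{-1}K^sB^{1/2}\Bigr]^{-1},
\end{equation}
and the auxiliary quantities are
\begin{equation}
\vartheta=k^2g\tr N_0^{-1}g,\qquad
\vartheta_0=\frac{c_s^2-c_T^2}{c_\infty^2-c_T^2},\qquad
B^{1/2}=\frac{B+\sqrt{\det B}\;I}{({\rm tr}\,B+2\sqrt{\det B})^{1/2}} .
\end{equation}
The nonzero eigenvalue of $W_0$ is $\bar m\chi_{12}(0)/m_1m_2$, so
(\ref{compat}) reads $\chi_{12}(0)>0$ and $c_\infty>c_s$. Besides the pair
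potentials and the pair structure, the inputs are the seven numbers $\alpha$,
$b$, $\lambda_0$, $L_0$, $\ell_0$, $D_1$ and $D_2$. The number-concentration
partials \cite{BT} follow from
\begin{equation}
\label{BT}
\begin{pmatrix}F_{NN}&F_{Nc}/\sqrt{x_1x_2}\\ F_{Nc}/\sqrt{x_1x_2}&F_{cc}/x_1x_2\end{pmatrix}
=OFO,\qquad
O=\begin{pmatrix}\sqrt{x_1}&\sqrt{x_2}\\ \sqrt{x_2}&-\sqrt{x_1}\end{pmatrix}.
\end{equation}

\subsection{Reduction to the one-component case.}
\label{split}

We return to general $n$ and $q$, and split species $i$ into two identical
species with concentrations $x'+x''=x_i$. Let $U$ be the $(n+1)\times n$ isometry
that sends the $i$th basis vector to $(\sqrt{x'/x_i},\sqrt{x''/x_i})$ in the
plane of the two new species and leaves the other basis vectors unchanged. Let
$w$ be the unit vector orthogonal to its range. The exact correlations have the
form $F_{ij}=\delta_{ij}F_i^s+\sqrt{x_ix_j}\,F^d_{ij}$, where $F^s$ and $F^d$ do
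not depend on the labels. For the split system, denoted by a prime, this gives
\begin{equation}
\label{relabel}
F'=UFU\tr+F^s_i\,ww\tr .
\end{equation}

The inputs of the model transform accordingly. The moments $\mu_l$, and hence the
$N_l$, obey (\ref{relabel}) with the corresponding self moment in the last term.
The diagonal matrices $V$, $\tau$, $N^s_l$ and $K^s$ obey it with their $i$th
entry there. Separating the current correlations into self and distinct parts
gives $L'=ULU\tr+\tau_iww\tr$. The total momentum and the heat flux do not see
the labels, so $p'=Up$ and $g'=Ug$, while $b$, $\lambda_0$ and $\bar\Omega$ are
unchanged.

All the matrices in the construction are therefore block diagonal, with one block
on the range of $U$ and one along $w$. Sums, products, inverses and square roots
preserve this form. The $w$ block contributes a factor 1 to $d$ and only zero
eigenvalues to $\HH[N]^{-1}\HH[G]$, so $s$ and $f$ are unchanged. The $U$ block
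is thus the model of the original system. In the $w$ block we have $G_l=0$ and
$B=(1-s)\tau_i+s\tau_i=\tau_i$, so that $K=K_i^s$ and $\tilde N=\tilde N_i^s$.
Hence the model obeys (\ref{relabel}) exactly.

For a pseudobinary system, $U$ and $w$ are the columns of $O$. Then $F_{NN}$ is
the one-component model, $F_{Nc}=0$, and $F_{cc}/x_1x_2$ is the self function
that was supplied. If that function is the true one, the concentration channel is
exact at all $k$ and $t$.

\section{Results.}

Assume (A1)--(A3), admissible self functions, the positivity of the transport
coefficients stated above, and the condition (\ref{compat}). Then, for every
$n\ge1$ and $q\ge0$, the model (\ref{model}) has the following properties.

\begin{itemize}
\item[(i)] For every $k>0$, $S(k,\omega)$ is real, symmetric, even in $\omega$
and positive semidefinite.
\item[(ii)] It obeys all the sum rules up to order $2q+4$.
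\item[(iii)] $\int\|S(k,\omega)-S^h(k,\omega)\|\,d\omega\to0$ as $k\to0$.
\item[(iv)] $\int\|S(k,\omega)-S^{\rm free}(k,\omega)\|\,d\omega\to0$ as
$k\to\infty$, where
$S^{\rm free}_{ij}=\delta_{ij}(2\pi k^2v_i^2)^{-1/2}e^{-\omega^2/2k^2v_i^2}$.
Moreover $k\|S(k,\omega)-S^s(k,\omega)\|=O(\delta(k))$ for bounded $\omega/k$.
\item[(v)] It obeys the relabeling rule (\ref{relabel}).
\end{itemize}

\noindent Conversely, drop the condition (\ref{compat}). If any family of spectra
has the properties (i)--(iii), then (\ref{compat}) holds with $\ge$ in place of
$>$.

The integrals include any singular part of the spectra. They bound the
corresponding differences of $F(k,t)$ at all times. Property (v) was proved in
Sec.~\ref{split}, and we now prove the others.

For (iii) and (iv) we use Scheff\'e's argument \cite{Scheffe}. Suppose that two
positive spectra have total weights differing by $o(1)$, and that their distance
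on some set of frequencies is $o(1)$. If one of them has weight at most $\eta$
outside that set, the other has at most $\eta+o(1)$, and their full distance is
at most $2\eta+o(1)$. For matrices this is applied to finitely many quadratic
forms.

\subsection{Positivity and sum rules.}

The terminator (\ref{Kdef}) is a real congruence of a passive diagonal matrix, so
it is passive, and it is $o(z)$. By (\ref{remainder}), the second term of
(\ref{model}) is well defined and passive, with moments $N-fG$. The first term is
passive with moments $fG$. Thus $\tilde N$ is passive with moments $N$. Equation
(\ref{Fmat}) adds two more levels of the continued fraction, so $\tilde F$ is
passive with moments $\mu$. This proves (i) and (ii). In particular there are no
growing modes.

Two special features are worth noting. With the choice (\ref{Kself}), every
matrix that is inverted has a positive definite real part on the imaginary axis
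too. The spectrum is then continuous and positive definite, and $F(k,t)\to0$ as
$t\to\infty$. Also, at any $k$ where $N=N^s$ we have $s=f=0$, the hydrodynamic
data drop out, and $\tilde N=\tilde N^s$. This is Kerr's approximation
\cite{Kerr}, which for free self motion is the Vlasov result.

\subsection{Hydrodynamic limit.}
\label{hyd}

Let $\tilde N^{\rm v}=\CC[N-fG;K]$ be the second term of (\ref{model}). By
(\ref{congr}),
\begin{equation}
\Delta^{-1}\tilde N^{\rm v}\Delta^{-1}
=\CC\bigl[\Delta^{-1}(N-fG)\Delta^{-1};\ \Delta^\epsilon K\Delta^\epsilon\bigr].
\end{equation}
As $k\to0$ the moments on the right tend to those in (\ref{compat}), so the
coefficients $A_0,\dots,A_q$ of this fraction have finite limits. Its terminator
is $E\,\tau^{-\epsilon}K^sE\tr$, with $E=\Delta^\epsilon B^{\epsilon/2}$. We have
\begin{equation}
EE\tr=(\Delta B\Delta)^\epsilon\to(L+pp\tr/b)^\epsilon ,
\end{equation}
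so $E$ is bounded. Since $\tau^{-\epsilon}K^s\to I$, the terminator tends to the
same limit as $EE\tr$. After the $q+1$ inversions we obtain
\begin{equation}
\label{Nv}
\tilde N^{\rm v}=\Delta\,\bigl[L^++b\,pp\tr+o(1)\bigr]\,\Delta,\qquad (k,z)\to(0,0).
\end{equation}

Put $X=VS^{-1/2}$. The matrix $S^{-1/2}\tilde FS^{-1/2}$ is the $yy$ block of the
inverse of
\begin{equation}
\label{big}
\begin{pmatrix}
z&0&ikX\tr\\
0&z+k^2\kappa&ik\sqrt f\,g\tr\\
ikX&ik\sqrt f\,g&z+\tilde N^{\rm v}
\end{pmatrix},
\end{equation}
which acts on vectors $(y,\theta,j)$. This is seen by eliminating $\theta$ and
then $j$. We now write $j=pu+j_\perp$ and $\psi=(y,\theta)$, and eliminate
$j_\perp$ instead, for $|z|=O(k)$.

The $n\times(n+1)$ matrix $(X,\sqrt f\,g)$ equals $Z+o(k)$, where $Z=(X_0,g)$,
and $\kappa=\lambda_0+o(1)$. By (\ref{Nv}), the $j_\perp$ block of (\ref{big})
has inverse $L+o(1)$, its coupling to $u$ is $o(k)$, and the $uu$ entry is
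$z+k^2b+o(k^2)$. The matrix that remains for $(\psi,u)$ is therefore
\begin{equation}
\label{reduced}
z+ik\JJ+k^2\DD+o(k^2),\qquad
\JJ=\begin{pmatrix}0&a\\ a\tr&0\end{pmatrix},\qquad
\DD=\begin{pmatrix}Z\tr LZ+\lambda_0e_\theta e_\theta\tr&0\\0&b\end{pmatrix},
\end{equation}
where $a=Z\tr p$ and $e_\theta$ is the unit vector along $\theta$.

On the other hand, (\ref{gdef}) turns the fluxes in (\ref{hydro}) into
$j_\perp=-ikLZ\psi$ and $j_\theta=g\tr j_\perp-ik\lambda_0\theta$. The
hydrodynamic equations thus give exactly the matrix (\ref{reduced}) without its
remainder. It remains to show that the remainder does not matter.

Since $|a|^2=c_T^2+\alpha^2=c_s^2$, the eigenvalues of $\JJ$ are $c=0,\pm c_s$.
Let $P_c$ be the corresponding projectors. The matrix $\DD_c=P_c\DD P_c$ is
positive definite on the range of $P_c$. For $c=\pm c_s$ this holds because the
eigenvector $(a/c_s,\pm1)/\sqrt2$ has $u\ne0$. For $c=0$ we have $u=0$ and
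$p\tr Z\psi=0$. If the quadratic form of $\DD$ vanishes on such a vector, then
$\theta=0$ and $\Pi Z\psi=0$. Hence $X_0y=0$, and so $y=0$.

Take $z=-ikc+k^2\xi$, with $\xi$ in a bounded subset of $\re\xi>0$. The block of
(\ref{reduced}) complementary to $P_c$ has an inverse of order $1/k$, and the
off-diagonal blocks are $O(k^2)$. Eliminating that block changes the $P_c$ block
by $O(k^3)$. Therefore, uniformly in $\xi$,
\begin{equation}
\label{profile}
k^2\bigl[z+ik\JJ+k^2\DD+o(k^2)\bigr]^{-1}\to P_c\,(\xi+\DD_c)^{-1}P_c .
\end{equation}
The limit is bounded up to $\re\xi=0$. So in each window
$|\omega-ck|\le\Lambda k^2$, with $\Lambda$ fixed, the spectra $S$ and $S^h$ have
densities that differ by $o(k^{-2})$, and their distance there is $o(1)$.

As $\Lambda\to\infty$, the weight of the limiting profile in the window $c$ tends
to $S_0^{1/2}(P_c)_{yy}S_0^{1/2}$. The three weights add up to $S_0$, which is
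the total weight of $S^h$ and the limit of the total weight of $S$. Scheff\'e's
argument now gives (iii).

In particular, each Brillouin line has the weight $Vpp\tr V/2c_s^2$ and the
half-width $k^2\Gamma$, with
\begin{equation}
\Gamma=\frac12\left[b+\frac{\alpha^2\lambda_0+(Za)\tr L\,(Za)}{c_s^2}\right],
\qquad Za=VS_0^{-1}Vp+\alpha g .
\end{equation}
For one component this is the classical attenuation
$[b+(\gamma-1)\lambda_0/\gamma]/2$.

\subsection{Free-particle limit.}

We measure frequencies in units of $k$ and put $z=k\zeta$, with $\zeta$ in a
bounded subset of $\re\zeta>0$. In these units the moments $\mu$ and $\mu^s$
differ by $O(\delta)$. Both tend to the Gaussian moments, whose Hankel matrix is
positive definite. The $N_l$ and the coefficients of the continued fraction are
smooth functions of the moments near that point. The scaled $G_l$ are bounded,
and $f\le s=O(\delta^2)$. Hence the coefficients of $\CC[N-fG;K]$ differ from
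those of the self motion by $O(\delta)$. Since $B=\tau+O(\delta^2)$, we also have
$K=[I+O(\delta^2)]K^s[I+O(\delta^2)]$.

The scaled heat term is $f\,gg\tr/(\zeta+k\kappa)$. By (\ref{Theta}),
$k\kappa(k,k\zeta)$ tends uniformly to a positive multiple of $R_0(\zeta/\bar v)$,
where $\bar v^2=2\sum_ix_iv_i^2$. Its real part is therefore bounded away from
zero, and the heat term is $O(\delta^2)$.

Now start from (\ref{S2}) and remove the levels of the self fraction one at a
time. The successive remainders, down to $K^s_i$, converge uniformly to positive
multiples of $R_1(\zeta/v_i),\dots,R_{q+3}(\zeta/v_i)$. They are thus bounded and
bounded away from zero. Going back up from the terminator, each matrix inverted
in the model is within $O(\delta)$ of a diagonal matrix with bounded inverse. By
induction over the levels,
\begin{equation}
k\,\|\tilde F(k,k\zeta)-\tilde F^s(k,k\zeta)\|=O(\delta(k))
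\end{equation}
uniformly in $\zeta$. Letting $\re\zeta\to0$ gives the second statement in (iv).
Together with (\ref{S2}), it shows that the distance from $S^{\rm free}$ is
$o(1)$ on every window $|\omega|\le\Lambda k$. Since $S(k)\to I$, Scheff\'e's
argument gives the first statement.

The model therefore keeps any corrections to free motion that are contained in
the self function, up to an error of the size of the distinct parts of the static
moments.

\subsection{Necessity of the compatibility condition.}

Take any family of spectra with the properties (i)--(iii). Consider vector
functions of $\omega$ with the scalar product
$\langle\varphi,\varphi'\rangle=\int\varphi^\dagger S(k,\omega)\varphi'\,d\omega$.
The constants represent the densities, and the functions
$j(\xi)=(\omega/k)V^{-1}\xi$, of norm $|\xi|$, represent the currents. Let $Q$
project onto the orthogonal complement of both. As shown in the Appendix,
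$\HH[N]$ is the Gram matrix of the vectors
\begin{equation}
\label{gram}
\sigma_l(\xi)=(Q\omega)^{l+1}j(\xi),\qquad l=0,\dots,q .
\end{equation}

We construct from the Brillouin lines a vector that plays the part of the
temperature. Let $h_0$ equal $\omega j(p)/k=(\omega/k)^2V^{-1}p$ on the set
$\bigl||\omega|-c_sk\bigr|\le k^{3/2}$ and vanish elsewhere, and put $h=Qh_0$. By
(iii) and Sec.~\ref{hyd}, the spectral weight of that set tends to
$Vpp\tr V/c_s^2$. Hence
\begin{equation}
\|h_0\|^2=\langle h_0,\omega j(p)/k\rangle\to c_s^2 .
\end{equation}

The scalar product of $h_0$ with a real constant vector $\xi$ tends to
$\xi\tr Vp$. By the second sum rule, that of $\omega j(p)/k$ is exactly
$\xi\tr Vp$. The projections of these two functions on the densities therefore
tend to the same vector, whose squared norm is $p\tr VS_0^{-1}Vp=c_T^2$. Both
functions are even in $\omega$, and so are orthogonal to the currents. It follows
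that
\begin{equation}
\label{hvec}
\|h\|^2\to\alpha^2,\qquad \langle h,\sigma_0(p)/k\rangle\to\alpha^2,\qquad
\|\omega h\|=O(k).
\end{equation}
The last estimate holds because $\omega=O(k)$ on the support of $h_0$, while
$\|\omega\xi\|=k|V\xi|$ for a constant $\xi$.

Now fix $\xi_0,\dots,\xi_q$ and let $\Sigma=\sum_l\sigma_l(\Delta^{-1}\xi_l)$.
For $l\ge1$,
\begin{equation}
\langle h,\sigma_l(\Delta^{-1}\xi_l)\rangle
=\langle\omega h,\sigma_{l-1}(\Delta^{-1}\xi_l)\rangle=O(k),
\end{equation}
because the second factor is bounded by (A2). In the same way,
$\langle h,\sigma_0(\Pi\xi_0)\rangle=\langle\omega h,j(\Pi\xi_0)\rangle=O(k)$.
Only one term survives, and $\langle h,\Sigma\rangle\to\alpha^2p\tr\xi_0$. The
Schwarz inequality then gives
\begin{equation}
\lim_{k\to0}\|\Sigma\|^2\ \ge\ \alpha^2\,|p\tr\xi_0|^2 ,
\end{equation}
which is also trivially true if $\alpha=0$. The left side is the quadratic form
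of $\HH[\hat N]$. This is (\ref{compat}) with $\ge$ in place of $>$.

For $q=0$ we recover the known inequality $c_s\le c_\infty$ \cite{BoonYip}.
Higher orders give bounds of the Mazur type \cite{Mazur} on the ratio of specific
heats. For example, $q=2$ gives $(\gamma-1)c_T^2\le\hat N_0-\hat N_1^2/\hat N_2$
for a pure liquid.

\subsection{Comparison with earlier closures.}

In the present notation, the model of Ref.~\cite{Anento} is
$\tilde N=\CC[N_0;(2/\sqrt\pi)N_0^{-1/2}]$. It belongs to the family
(\ref{ladder}), so it has the properties (i) and (ii) with $q=0$, and it was
designed to have (v). It has neither (iii) nor (iv).

To see the first point, put $\beta^2=c_\infty^2-c_T^2$. By (\ref{N0hat}), $N_0$
has one eigenvalue $k^2\beta^2+o(k^2)$, whose eigenvector tends to $p$, while the
other eigenvalues have positive limits. For $z=k\zeta$ and $k\to0$, the component
of $kS^{-1/2}\tilde FS^{-1/2}$ along $X_0\tr p$ then tends to
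\begin{equation}
\cfrac{1}{\zeta+\cfrac{c_T^2}{\zeta+\cfrac{\beta^2}{\zeta+\beta'}}}\;,
\qquad \beta'=\frac{2\beta}{\sqrt\pi}.
\end{equation}
Its poles solve $\zeta^3+\beta'\zeta^2+c_\infty^2\zeta+\beta'c_T^2=0$. Since
$c_\infty>c_T$, the Routh-Hurwitz criterion puts all three strictly in the left
half-plane. The line widths are thus proportional to $k$. No value of the
viscosity reproduces this, even when $\gamma=1$.

The second point applies to every model with a bounded number of modes, including
those of Refs.~\cite{Bryk,Cazzato,Wax}. In such a model
$kv_i\tilde F_{ii}(k,kv_i\zeta)$ is a ratio of polynomials in $\zeta$ of bounded
degree, and (iv) would make it converge to $R_0(\zeta)$ for $\re\zeta>0$.
Normalize the joint vector of polynomial coefficients and pass to a convergent
subsequence. Then $R_0$ would be rational. This is impossible, since $R_0$ is
entire and is not a polynomial.

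\section{Conclusions.}

Equations (\ref{Fmat}) and (\ref{model}) extend the viscoelastic model to any
number of components and any number of sum rules. The resulting spectrum is
positive and transforms exactly under relabeling. It has the complete
hydrodynamic line shape at small $k$, for any ratio of specific heats, and the
complete Maxwellian line shape at large $k$. Apart from the borderline case,
which we leave open, the inequality (\ref{compat}) is necessary and sufficient
for such a model to exist.

The price is that the thermodynamic and transport coefficients must be supplied,
whereas the model of Ref.~\cite{Anento} uses static data only. For $q\ge1$ the
moments also involve correlations of more than two particles. Hard cores and
unscreened Coulomb forces fall outside our assumptions.

We have not established how accurate the model is at intermediate $k$. This has
to be tested against simulation, for which the lithium alloys of
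Ref.~\cite{Anento} are natural candidates. In that range the exact requirements
do not fix the weight (\ref{sdef}). The proofs of (i)--(v) use only that $s$ is
independent of the labels, lies between 0 and 1, equals $1-o(k)$ at small $k$,
and is $O(\delta)$ at large $k$. Within these limits $s(k)$ can be fitted to data
without losing any of the five properties.

\appendix*
\section{}

We first derive the properties of the continued fraction (\ref{ladder}). Let
$\HH[Y]>0$. Inverting the series (\ref{expansion}) shows that $\tilde Y$ has the
moments $Y$ if and only if
\begin{equation}
\label{step}
\tilde Y'=\tilde Y^{-1}-zY_0^{-1}
\end{equation}
has certain moments $Y'_0,\dots,Y'_{q-1}$, which are rational functions of $Y$.
For $q=0$ the condition is $\tilde Y'=o(z)$.

To see that $\HH[Y']>0$, use $\HH[Y]$ as a scalar product on vector polynomials
in $\omega$ of degree at most $q$. Let $M$ be the Hermitian operator whose matrix
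elements are those of multiplication by $\omega$, with all odd moments set to
zero. It acts as multiplication by $\omega$ on polynomials of degree less than
$q$. If $\iota$ is the inclusion of the constants, then
$\iota^\dagger(z-iM)^{-1}\iota$ has the moments $Y$. Let $Q_1$ project onto the
complement of the constants. For this function, block inversion gives
\begin{equation}
\label{schur}
\tilde Y'=\Phi^\dagger(z-iQ_1MQ_1)^{-1}\Phi,\qquad \Phi=Q_1M\iota Y_0^{-1}.
\end{equation}
Thus $\HH[Y']$ is the Gram matrix of the columns of $(Q_1MQ_1)^l\Phi$, for
$0\le l\le q-1$. These are polynomials with leading terms
$\omega^{l+1}Y_0^{-1}$, so they are linearly independent, and $\HH[Y']>0$.

Repeating the step gives the positive matrices $A_0=Y_0^{-1}$,
$A_1=(Y'_0)^{-1}$, and so on, and shows that (\ref{ladder}) has the moments $Y$.
Under $Y\to CYC$ we have $Y'\to C^{-1}Y'C^{-1}$, which gives (\ref{congr}). If
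$K$ is passive and $A>0$, then $zA+K$ has a positive definite real part, so its
inverse exists and is passive. Hence (\ref{ladder}) is passive. Conversely, let
$\tilde Y$ be scalar and passive, with measure $\sigma$. The Schwarz inequality
gives
\begin{equation}
|\tilde Y|^2\le Y_0\int\frac{\sigma(d\omega)}{|z-i\omega|^2}
=Y_0\,\frac{\re\tilde Y}{\re z},
\end{equation}
so $\tilde Y'$ is passive too, and $\tilde Y$ has the form (\ref{ladder}).

Applied to $\tilde F$, the first step gives
$\tilde Y'=k^2S^{-1}V(z+\tilde N)^{-1}VS^{-1}$. After a congruence, it shows that
$(z+\tilde N)^{-1}$ is the matrix of $(z-iQ_1MQ_1)^{-1}$ between the normalized
currents $j(\xi)$. The second step, again by (\ref{schur}), shows that $\HH[N]$
is the Gram matrix of the vectors (\ref{gram}), and that it is positive definite.

Next we consider the functions $R_l$. They arise from the Gaussian by repeating
(\ref{step}), and the integers in (\ref{mills}) are the recurrence coefficients
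of the Hermite polynomials. For $l\ge1$, $R_l$ is therefore the transform of a
positive measure of weight $l$. In the open half-plane it has a positive real
part and obeys $|R_l(\zeta)|\le l/\re\zeta$. On the imaginary axis,
$\re R_0(-i\omega)=\sqrt{\pi/2}\,e^{-\omega^2/2}>0$, and $\re R_{l+1}$ is a
positive multiple of $\re(1/R_l)$. Continuity and strict positivity on the closed
half-plane follow by induction.

Finally we check that (\ref{Kself}) is admissible. It is passive and bounded in
$z$. The second term in its bracket is at most $(q+3)k^2v^2/\nu$ in modulus. Hence
$K^s\to\tau^\epsilon$ as $k\to0$, which is (\ref{S1}). For $z=kv\zeta$ and
$k\to\infty$, the bracket divided by $kv$ tends to $R_{q+3}(\zeta)$ uniformly on
bounded sets. The scaled coefficients of the fraction tend to those of the
Gaussian. All the limiting denominators are bounded away from zero, so
$kv\tilde F^s\to R_0$ uniformly on those sets. This is (\ref{S2}).

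\begin{thebibliography}{99}

\bibitem{Lovesey} S. W. Lovesey, J. Phys. C {\bf 4}, 3057 (1971);
J. R. D. Copley and S. W. Lovesey, Rep. Prog. Phys. {\bf 38}, 461 (1975).

\bibitem{GH} C. H. Chung and S. Yip, Phys. Rev. {\bf 182}, 323 (1969);
A. Z. Akcasu and E. Daniels, Phys. Rev. A {\bf 2}, 962 (1970);
N. K. Ailawadi, A. Rahman and R. Zwanzig, Phys. Rev. A {\bf 4}, 1616 (1971).

\bibitem{BoonYip} J. P. Boon and S. Yip, {\it Molecular Hydrodynamics}
(McGraw-Hill, New York, 1980).

\bibitem{Vineyard} G. H. Vineyard, Phys. Rev. {\bf 110}, 999 (1958);
K. Sk\"old, Phys. Rev. Lett. {\bf 19}, 1023 (1967).

\bibitem{Kerr} W. C. Kerr, Phys. Rev. {\bf 174}, 316 (1968).

\bibitem{Ortoleva} P. Ortoleva and M. Nelkin, Phys. Rev. A {\bf 2}, 187 (1970);
L. Sj\"ogren and A. Sj\"olander, Ann. Phys. (N.Y.) {\bf 110}, 122 (1978).

\bibitem{Jhon} M. S. Jhon and D. Forster, Phys. Rev. A {\bf 12}, 254 (1975).

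\bibitem{Anento} N. Anento, L. E. Gonz\'alez, D. J. Gonz\'alez, Y. Chushak and
A. Baumketner, Phys. Rev. E {\bf 70}, 041201 (2004); arXiv:cond-mat/0404649.

\bibitem{Bryk} T. Bryk, I. Mryglod and G. Kahl, Phys. Rev. E {\bf 56}, 2903 (1997).

\bibitem{Cazzato} S. Cazzato, T. Scopigno, T. Bryk, I. Mryglod and G. Ruocco,
arXiv:0803.0493 (2008).

\bibitem{Wax} J.-F. Wax {\it et al.}, ``Efficient analytical expressions for
dynamic structure of liquid binary alloys: K-Cs as a case study,''
J. Phys.: Condens. Matter {\bf 28}, 185102 (2016).

\bibitem{Kinetic} C. D. Boley and S. Yip, Phys. Fluids {\bf 15}, 1424 (1972);
J. I. Castresana, G. F. Mazenko and S. Yip, Ann. Phys. (N.Y.) {\bf 103}, 1 (1977).

\bibitem{Chuna} T. Chuna and M. S. Murillo, arXiv:2405.07871 (2024); see also
T. Chuna, J. Vorberger, T. Gawne, T. Dornheim and M. S. Murillo,
arXiv:2603.04054 (2026).

\bibitem{Moments} J. Ortner, arXiv:physics/9912041 (1999);
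Yu. V. Arkhipov {\it et al.}, arXiv:0710.2996 (2007).

\bibitem{Mori} H. Mori, Prog. Theor. Phys. {\bf 34}, 399 (1965).

\bibitem{Dyukarev} Yu. M. Dyukarev, Math. Notes {\bf 75}, 66 (2004).

\bibitem{Akhiezer} N. I. Akhiezer, {\it The Classical Moment Problem}
(Oliver and Boyd, Edinburgh, 1965), Chap.~3.

\bibitem{Berne} B. J. Berne, J. P. Boon and S. A. Rice,
J. Chem. Phys. {\bf 45}, 1086 (1966).

\bibitem{Hydro} C. Cohen, J. W. H. Sutherland and J. M. Deutch,
Phys. Chem. Liq. {\bf 2}, 213 (1971);
A. B. Bhatia, D. E. Thornton and N. H. March, Phys. Chem. Liq. {\bf 4}, 97 (1974).

\bibitem{BT} A. B. Bhatia and D. E. Thornton, Phys. Rev. B {\bf 2}, 3004 (1970).

\bibitem{Scheffe} H. Scheff\'e, Ann. Math. Stat. {\bf 18}, 434 (1947).

\bibitem{Mazur} P. Mazur, Physica {\bf 43}, 533 (1969).

\end{thebibliography}

\end{document}
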